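\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{{\bf Z}}
\def\Arf{\mathrm{Arf}}
\def\pr{\mathrm{pr}}
\begin{document}

\begin{center}
{\Large\bf The modular orbit of the $d=6$ chiral two-form\\[2mm]
on a surface times a four-manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1truecm

\noindent{\bf Abstract:}
We determine how the full diffeomorphism group acts on the standard theta
characteristics of the chiral two-form on $\Sigma\times X$, for every closed
oriented surface $\Sigma$ and four-manifold $X$. We show that, if $X$ has an
even intersection form, the orbit of the zero characteristic has exactly $2^r$
elements, where $r$ can be read off from $\pi_1(X)$. This characteristic is
modular invariant if and only if $\pi_1(X)$ is not an HNN extension over a
finite group of odd order. We also obtain the orbits for odd intersection
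forms, and we show that no characteristic at all is invariant when $r\geq2$.
We list the invariant characteristics on $T^3\times Y$ for every closed
oriented three-manifold $Y$. All of them give the dyon charges of $N=4$ SYM
with gauge group $SU(2)$, but the zero characteristic need be neither unique
nor invariant. On $T^3\times S^3$, invariance forces a half-integer flux
through the sphere.

\section{Introduction}

The chiral two-form of the $(2,0)$ tensor multiplet has $2^{b_3}$ candidate
partition functions on a closed six-manifold, labelled by the characteristics
of a theta function \cite{W96,HNS}. The characteristic decides whether the
self-dual fluxes are integers or half-integers, and large diffeomorphisms
permute the candidates. Gustavsson \cite{G01} showed that reduction on a
two-torus gives the charge quantization of $N=4$ SYM with gauge group $SU(2)$,
provided that the characteristic is zero. The reason offered for this choice
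was that it should be the only modular invariant one on manifolds of the form
$T^2\times X$.

On $T^6$ this has been verified for the group $SL(6,\Z)$ \cite{DN,G00}. For
$X$ simply connected with even intersection form it was shown in \cite{G00}
that the $SL(2,\Z)$ of the torus excludes all other candidates; see also
\cite{Bo}. The modification of duality on four-manifolds without a spin
structure is known from \cite{W95,OA}. In the general theory
\cite{W96,HS,M11,HTY} the characteristic, or an origin for the background
three-form, is an additional datum. Monnier \cite{M10,M11} accordingly keeps
only the diffeomorphisms that preserve it, which leaves the question of how
many these are. For connected sums of $S^3\times S^3$, and for simply
connected six-manifolds resembling complete intersections, the answer follows
from work of Kreck and of Kreck and Su \cite{K,KS}: Dehn twists around
three-spheres realize the whole symplectic group. On $\Sigma\times X$ there
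are diffeomorphisms that mix the two factors, and the mapping class group is
in general unknown. We will nevertheless compute the exact orbit of the
standard characteristics, and hence the index of the subgroup that preserves
each of them, with no assumption on $X$.

Our results concern the characteristic. Its invariance is necessary for the
chiral partition function, with sources, to return to itself up to a factor.
We do not study that factor, which is the gravitational anomaly. If the
background three-form is allowed to transform, a change of characteristic can
be absorbed by shifting it by a half-period, and we are then determining
exactly which shifts occur.

In section 2 we relate characteristics to flux quantization and state the
main result.

In section 3 we use Dehn twists to produce the claimed orbit, and we show that
they rule out every characteristic when $r\geq2$.

In sections 4 and 5 we show that no diffeomorphism, and not even a homotopy
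equivalence, leads out of this orbit. We first treat the torus and then the
other surfaces.

In section 6 we reduce to four dimensions and find all invariant
characteristics on $T^3\times Y$, which is the setting of \cite{G01}. The
topological facts needed along the way are proved in two appendices.

\section{Characteristics and flux quantization}

In this section $\Sigma$ is a surface of genus $g\geq0$, $X$ is a
four-manifold with fundamental group $\pi$, and $M=\Sigma\times X$. Manifolds
are smooth, closed, connected and oriented unless we say otherwise. We put
\be
L^k(N)=H^k(N,\Z)/\mbox{torsion},\qquad A^k(N)=L^k(N)/2L^k(N).
\ee
These rings obey Poincar\'e duality and the K\"unneth formula. The ring $A$ is
commutative and its odd-degree elements square to zero. Equations in $A$ are
understood modulo two. We call $X$ {\sl even} if $\int_Xu^2=0$ for all
$u\in A^2(X)$, and {\sl odd} otherwise. Spin manifolds are even.

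A characteristic is a function $q:A^3(M)\to\Z_2$ such that
\be
q(x+x')=q(x)+q(x')+\langle x,x'\rangle,\qquad
\langle x,x'\rangle=\int_Mxx' .
\ee
Any two differ by a linear function $\langle c,\cdot\rangle$. In a symplectic
basis $E_A^i,E_B^i$ the corresponding theta function has $2\alpha^i=q(E_A^i)$
and $2\beta^i=q(E_B^i)$ \cite{W96,HNS}. It is a sum over fluxes in
$\Z+\alpha^i$ through the $B$-cycles, which are Poincar\'e dual to the
$E_A^i$. So for a $B$-cycle $b$ with dual class $x_b$,
\be
\int_b\frac{H^+}{2\pi}\in\Z+\frac12\,q(x_b).\label{flux}
\ee
A diffeomorphism or homotopy equivalence $f$ acts by $q\mapsto q\circ f^*$. We
call $q$ {\sl invariant} if it is fixed by every orientation-preserving
diffeomorphism of $M$.

Let $a_i,b_i$ be a symplectic basis of $A^1(\Sigma)$ and let $\omega$ be the
volume class. A spin structure on $\Sigma$ is a quadratic refinement $\sigma$
of the pairing on $A^1(\Sigma)$ \cite{J}. The mapping class group has one
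orbit of these for each value of $\Arf\,\sigma=\sum_i\sigma(a_i)\sigma(b_i)$.
The orbit has $2^{g-1}(2^g\pm1)$ elements, with the upper sign for
$\Arf\,\sigma=0$. We expand
\be
x=x_0+\sum_i(a_iu_i+b_iv_i)+\omega y,
\ee
where $x_0\in A^3(X)$, $u_i,v_i\in A^2(X)$ and $y\in A^1(X)$. The standard
characteristics are
\be
q_\sigma(x)=\int_X\Big(x_0y+\sum_i\big(u_iv_i+\sigma(a_i)u_i^2
+\sigma(b_i)v_i^2\big)\Big).\label{qs}
\ee
Equivalently, $q_\sigma$ is determined by the basis independent conditions
\be
q_\sigma(x_0)=q_\sigma(\omega y)=0,\qquad
q_\sigma(eu)=\sigma(e)\int_Xu^2\quad(e\in A^1(\Sigma),\ u\in A^2(X)).
\label{char}
\ee

If $X$ is even, all the $q_\sigma$ are equal to a single form $q_0$. This is
the zero characteristic, in a basis where the $E_A$ are of the form
$a_iu,\omega y$ and the $E_B$ are of the form $b_iv,x_0$. It satisfies
\be
q_0(\epsilon z)=0\qquad\mbox{for all }\epsilon\in A^1(M),\ z\in A^2(M).
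\label{prod}
\ee
Indeed, $q_0(\epsilon z)$ is additive in $z$ because $\epsilon^2=0$. Write
$\epsilon=e+\phi$ with $\phi\in A^1(X)$. For $z$ of the form $u$, $e'\phi'$ or
$\omega$, the product is $\phi u+eu$, $e'\phi\phi'+ee'\phi'$ or $\omega\phi$,
and (\ref{qs}) vanishes on each of these.

Let $S\subset A^3(M)$ be the space of Poincar\'e duals of the classes of maps
$S^3\to M$, and put $r=\dim S$. Then $S^\perp$ consists of the classes that
are even on every three-sphere. All homotopy equivalences preserve $S$ and
$S^\perp$. Since $H_3(\Sigma)=0$, spherical classes come from $X$, so
$S\subset\omega A^1(X)$. In particular $S$ is isotropic and $q_\sigma$
vanishes on it.

The number $r$ depends only on $\pi$. By Dunwoody's theorem \cite{D}, a
finitely presented group is the fundamental group of a finite graph of groups
$\Gamma$, with finite edge groups and with finitely generated vertex groups
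having at most one end. Let $\Gamma_{ev}$ be the graph left when the edges
with groups of odd order are erased. We show in appendix A that
\be
r=b_1(\Gamma)-b_1(\Gamma_{ev}),\label{r}
\ee
and that $r>0$ precisely when $\pi$ is an HNN extension over a finite group of
odd order. For torsion-free $\pi$, $r$ is the number of factors $\Z$ in the
free product decomposition.

We can now state what we will prove, for all $\Sigma$, $X$ and $\sigma$.

\medskip
\noindent{\bf (I)} {\sl The orbit of $q_\sigma$ under the
orientation-preserving diffeomorphisms of $\Sigma\times X$ is
\be
{\cal O}_\sigma=\{\,q_{\sigma'}+\langle s,\cdot\rangle\ :\
\Arf\,\sigma'=\Arf\,\sigma,\ s\in S\,\}.\label{orbit}
\ee
Its orbit under all homotopy self-equivalences is the same. It has $2^r$
elements if $X$ is even, and $2^{r+g-1}(2^g\pm1)$ elements if $X$ is odd.}

\medskip
\noindent{\bf (II)} {\sl If $r\geq1$, the number of elements in the orbit of
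any characteristic is divisible by $2^{r-1}$. No characteristic is invariant
if $r\geq2$, or if $X$ is odd and $g\geq2$.}

\medskip
Thus for even $X$ the zero characteristic is invariant if and only if $r=0$.
For odd $X$ the same criterion holds for $q_\sigma$ when $g=0$, and when $g=1$
and $\Arf\,\sigma=1$. The counting in (I) follows from (\ref{orbit}), because
$\langle s,\cdot\rangle$ vanishes on the classes $eu$, which for odd $X$
distinguish the $q_{\sigma'}$.

\section{Twists around three-spheres}

In this section we construct diffeomorphisms. We show in appendix A that every
$s\in S$ is dual to an {\sl embedded} three-sphere in $M$. Its normal bundle
is trivial since $\pi_2(SO(3))=0$. We identify a neighbourhood of it with
$SU(2)\times D^3$, and choose a smooth map $\rho:D^3\to SU(2)$ of degree one
that equals $1$ near the boundary. The Dehn twist \cite{K,KS} is
\be
T_s(U,v)=(\rho(v)U,v),
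\ee
extended by the identity. It changes a normal disc by one copy of the sphere,
so $T_s^*x=x+\langle x,s\rangle s$. Hence for every characteristic,
\be
q\circ T_s^*=q+\big(1+q(s)\big)\langle s,\cdot\rangle .\label{twist}
\ee

Since $q_\sigma$ vanishes on $S$, the twists take it to all the forms
$q_\sigma+\langle s,\cdot\rangle$. The diffeomorphisms of $\Sigma$ take it to
all $q_{\sigma'}$ with the same Arf invariant. So the orbit of $q_\sigma$
contains ${\cal O}_\sigma$.

For a general $q$, the restriction $q|_S$ is linear and is unchanged by the
twists, because $S$ is isotropic. By (\ref{twist}), the orbit of $q$ under the
twists consists of the forms $q+\langle s,\cdot\rangle$ with
$s\in\ker(q|_S)$. It has $2^r$ or $2^{r-1}$ elements, and each orbit of the
full group is a disjoint union of such sets. This gives the divisibility in
(II) and excludes invariant characteristics when $r\geq2$. Fixing a spin
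structure does not help, since the twists preserve all of them.

Finally, suppose that $\int_Xu^2=1$. Then $e\mapsto q(eu)$ is a quadratic
refinement on $A^1(\Sigma)$. If $q$ is invariant, this refinement is fixed by
the mapping class group of $\Sigma$, which is impossible for $g\geq2$. This
completes the proof of (II).

To prove (I) it remains to show that homotopy equivalences preserve
${\cal O}_\sigma$. Two characteristics differ by $\langle s,\cdot\rangle$ with
$s\in S$ exactly when they agree on $S^\perp$. It is therefore enough to
establish, for every $\sigma$ and every homotopy equivalence $f$, that
\be
q_\sigma\circ f^*=q_{\sigma'}\ \mbox{ on }S^\perp,\quad
\mbox{for some $\sigma'$ with }\Arf\,\sigma'=\Arf\,\sigma .\label{goal}
\ee

\section{Invariance on the two-torus}

In this section we prove (\ref{goal}) for $\Sigma=T^2$. Here $f$ may exchange
the circles of the torus with circles in $X$. We deal with this by expressing
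$q_\sigma$ in terms of the translations, and showing that the expression
hardly depends on which translations are used.

Let $G(N)$ be the space of maps $N\to N$ that are homotopic to the identity. A
loop in $G(N)$ is a map $S^1\times N\to N$. It pulls back $x\in A(N)$ to
$x+t\,Dx$, where $t$ generates $A^1(S^1)$. The operator $D$ is a derivation of
degree $-1$ and depends additively on the loop. We call such operators
{\sl loop derivations}. We show in appendix B that, for $N=X$ and for
$N=T^2\times X$, any two loop derivations satisfy
\be
D^2x=0,\qquad DD'x=D'Dx,\qquad
\mbox{if $x\in A^3(N)$ is even on all three-spheres.}\label{comm}
\ee

Let $a,b$ be any basis of $A^1(T^2)$, and let $D_1,D_2$ be the loop
derivations of the translations dual to it. For $x=x_0+au+bv+aby$ we have
\be
D_1x=u+by,\qquad D_2x=v+ay,\qquad D_1D_2x=y .
\ee
Put $\sigma_1=\sigma(a)$ and $\sigma_2=\sigma(b)$, and define
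\be
W(D_1,D_2)=x\,D_1D_2x+(D_1x)(D_2x)+\sigma_1(D_1x)^2+\sigma_2(D_2x)^2 .
\ee
The terms $auy$ and $bvy$ each occur twice, and what remains is
\be
W(D_1,D_2)=x_0y+uv+\sigma_1u^2+\sigma_2v^2=q_\sigma(x)\,\Omega_X,
\ee
where $\Omega_X$ is the volume class of $X$. For
$\epsilon_1,\epsilon_2\in A^1(M)$ we have
$\int_M\epsilon_1\epsilon_2\Omega_X=\det(D_i\epsilon_j)$. Therefore
\be
q_\sigma(x)=\int_M\epsilon_1\epsilon_2\,W(D_1,D_2)\qquad
\mbox{whenever }D_i\epsilon_j=\delta_{ij}.\label{qW}
\ee

Now let $f$ be a homotopy equivalence of $M$. The operators
$D_i'=(f^*)^{-1}D_if^*$ are the loop derivations of the translations
conjugated by $f$. Transporting (\ref{qW}) by the ring isomorphism $f^*$ gives
\be
q_\sigma(f^*x)=\int_M\epsilon_1\epsilon_2\,W(D_1',D_2')\qquad
\mbox{whenever }D_i'\epsilon_j=\delta_{ij}.\label{qW2}
\ee

Inside $A^1(M)$, both $\ker D_1\cap\ker D_2$ and $\ker D_1'\cap\ker D_2'$ have
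codimension two. Two subspaces of equal dimension always have a common
complement, also over $\Z_2$, because a vector space is never the union of two
proper subspaces. We take $\epsilon_1,\epsilon_2$ to be the basis of such a
complement with $D_i'\epsilon_j=\delta_{ij}$. There are then linear
combinations $\tilde D_1,\tilde D_2$ of $D_1,D_2$ with
$\tilde D_i\epsilon_j=\delta_{ij}$. They are dual to some basis
$\tilde a,\tilde b$ of $A^1(T^2)$. Define $\sigma'$ by
$\sigma'(\tilde a)=\sigma_1$ and $\sigma'(\tilde b)=\sigma_2$. It has the same
Arf invariant as $\sigma$, and (\ref{qW}) in the new basis reads
\be
q_{\sigma'}(x)=\int_M\epsilon_1\epsilon_2\,W(\tilde D_1,\tilde D_2).
\label{qW3}
\ee

It remains to compare (\ref{qW2}) with (\ref{qW3}). Each $D_i'-\tilde D_i$ is
a loop derivation that annihilates $\epsilon_1$ and $\epsilon_2$. Let $E$ be
such a derivation, let $D,D'$ be arbitrary loop derivations, and let
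$x\in S^\perp$. By (\ref{comm}),
\begin{align}
W(D,D'+E)-W(D,D')&=x\,DEx+(Dx)(Ex)+\sigma_2(Ex)^2\nonumber\\
&=E\big(x\,Dx+\sigma_2\,x\,Ex\big).
\end{align}
After multiplication by $\epsilon_1\epsilon_2$, this is $E$ applied to a class
of degree seven, and so it vanishes. By (\ref{comm}) the same computation
applies to the first argument of $W$, with $\sigma_1$ in place of $\sigma_2$.
Changing one argument at a time, we find that (\ref{qW2}) and (\ref{qW3})
agree on $S^\perp$. This proves (\ref{goal}) for the torus.

\section{Invariance on the other surfaces}

In this section we prove (\ref{goal}) for $g\neq1$. We will find that either
$f$ respects the factor $\Sigma$, or the cohomology of $X$ itself contains a
surface factor.

We begin with the second possibility. Suppose that, as graded rings,
\be
L(X)\simeq L(\Sigma')\otimes R\label{split}
\ee
for some surface $\Sigma'$. Then $R$ vanishes above degree two. It follows
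that $L^2(X)$ is spanned by classes of square zero, so $X$ is even, and that
$L^3(X)$ is spanned by products of classes of degrees one and two. Hence
$A^3(M)$ is spanned by the products in (\ref{prod}), and $q_0$ is the only
characteristic that vanishes on all of them. It is therefore preserved by
every ring automorphism, and (\ref{goal}) holds.

Now let $g\geq2$, and consider the surjection
$\pi_1(\Sigma)\times\pi\to\pi_1(\Sigma)$ induced by $\pr_\Sigma\circ f$. The
images of the two factors commute. In $\pi_1(\Sigma)$ the centralizer of a
non-trivial element is cyclic. If both images were non-trivial, both would be
cyclic and $\pi_1(\Sigma)$ would be abelian. So one of them is trivial.

If the image of $\pi_1(\Sigma)$ is trivial then, $\Sigma$ being aspherical,
$\pr_\Sigma\circ f$ is homotopic to $p\circ\pr_X$ for some $p:X\to\Sigma$.
Comparing homotopy fibres gives $X\simeq\Sigma\times F$, where $F$ is the
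homotopy fibre of $p$. As a homotopy retract of $X$, it has finitely generated
homology. So (\ref{split}) holds.

If the image of $\pi$ is trivial, we get a surjection of $\pi_1(\Sigma)$ onto
itself. It is an isomorphism because surface groups are Hopfian, and so it
comes from a diffeomorphism $h$. Thus $f$ is homotopic to
$(t,\xi)\mapsto(h(t),k_t(\xi))$, where each $k_t$ is a homotopy equivalence by
the five lemma. By (\ref{char}), a product of homotopy equivalences of the two
factors satisfies (\ref{goal}). We may therefore assume that $h$ is the
identity and that $k$ maps $\Sigma$ to $G(X)$.

Up to homotopy, such a $k$ is a pointwise composition of maps of the two types
\be
\Sigma\stackrel{e}{\longrightarrow}S^1\longrightarrow G(X),\qquad\qquad
\Sigma\longrightarrow S^2\longrightarrow G(X).
\ee
Indeed, composing with maps of the first type makes $k$ null-homotopic on the
one-skeleton, and it then factors through $S^2$. We check the two types
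separately. Note that $x\in S^\perp$ means that $x_0$ is even on the
three-spheres of $X$.

For the second type, $f^*$ can only change $x$ by a term $\omega y'$ that
comes from $x_0$. This term vanishes on $S^\perp$ by (\ref{key}) in appendix B.

For the first type, $f^*x=x+e\,Dx$, where $D$ is a loop derivation of $X$,
extended linearly over $A(\Sigma)$. The class $e\,Dx$ is $e\,Dx_0$ plus a
multiple of $\omega$. By (\ref{char}), the Leibniz rule and (\ref{comm}),
\be
q_\sigma(e\,Dx)=\sigma(e)\int_X(Dx_0)^2=\sigma(e)\int_Xx_0\,D^2x_0=0 .
\ee
The pairing $\langle x,e\,Dx\rangle$ is a sum of terms
$\int_X(u\,Dx_0+x_0\,Du)=\int_XD(x_0u)$, with $u$ one of the $u_i,v_i$. These
vanish because $x_0u$ has degree five. So $q_\sigma(f^*x)=q_\sigma(x)$ on
$S^\perp$.

Finally let $g=0$, and write $f^*\omega=n\omega+z$ with $n\in\Z$ and
$z\in L^2(X)$. Its square vanishes, so $2nz=0$. Thus either
$f^*\omega=\pm\omega$ or $f^*\omega\in L^2(X)$, and the same alternative holds
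for $f^{-1}$.

If $f^*\omega\in L^2(X)$, then $\omega=f^*z'$ for some $z'\in L^2(X)$.
Dividing $L(M)$ by the ideals generated by these two classes gives
$L(X)\simeq L(S^2)\otimes\big(L(X)/(z')\big)$, which is (\ref{split}).

If $f^*\omega=\pm\omega$, let $k$ be the restriction of $\pr_X\circ f$ to
$X$. It is an isomorphism on $\pi_1$. It has degree $\pm1$, because
$f^*(\omega\Omega_X)=\pm\omega\,k^*\Omega_X$. For $x=x_0+\omega y\in S^\perp$,
(\ref{key}) gives $f^*x=k^*x_0+\omega k^*y$, and so
$q_\sigma(f^*x)=\int_Xk^*(x_0y)=q_\sigma(x)$. This completes the proof of (I).

\section{Charges in four dimensions}

We now return to $\Sigma=T^2$. Let $C\subset X$ be a surface with dual class
$u$. An invariant characteristic takes the same value on $au$, $bu$ and
$(a+b)u$, since $SL(2,\Z)$ permutes them. But
$q((a+b)u)=q(au)+q(bu)+\int_Xu^2$, so this value is $C\cdot C$. This is the
argument of \cite{G00} without the assumption that $X$ is even, and it agrees
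with the four-dimensional analysis in \cite{OA}. By (\ref{flux}), the flux
through $C$ times either circle, when taken as a $B$-cycle, lies in
$\Z+\frac12C\cdot C$.

In \cite{G01} one has $X=S^1\times Y$, where the circle is time and the
$B$-cycles are spatial. Then $X$ is even, so the two fluxes $w_a,w_b$ are
integers. The reduction formulas of \cite{G01}, with
$\tau=\theta/\pi+8\pi i/(g_{YM}^2\hbar)$, give the magnetic and electric
charges
\be
Q_m=\frac{4\pi}{g_{YM}}\,w_a,\qquad
Q_e=\frac{g_{YM}\hbar}{2}\Big(w_b+\frac{\theta}{\pi}\,w_a\Big),
\ee
which are those of the $SU(2)$ theory. They thus hold in every invariant
theory, whether or not its characteristic is zero.

We will now list these theories. Here $M=T^3\times Y$, and $q_0$ is also the
zero characteristic of \cite{G01}. It vanishes on the classes with a time
component by (\ref{prod}), and on the spatial classes by (\ref{qs}). Let
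$\Omega_T$ and $\Omega_Y$ be the volume classes of $T^3$ and $Y$. We call an
element of $\pi_1(Y)$ {\sl odd} if some class in $H^1(Y,\Z)$ is odd on it.

\medskip
\noindent{\bf (III)} {\sl The invariant characteristics on $T^3\times Y$ are
exactly the forms $q_0+\langle c,\cdot\rangle$ with $c$ as follows.}
\begin{center}
\begin{tabular}{l|l}
$Y$ & $c$\\ \hline
$b_1>0$, $\pi_1(Y)$ has an odd central element & $0$\\
$b_1>0$, $\pi_1(Y)$ has no odd central element & $0,\ \Omega_Y$\\
$b_1=0$, $\pi_1(Y)$ infinite or of even order &
$0,\ \Omega_Y,\ \Omega_T,\ \Omega_Y+\Omega_T$\\
$\pi_1(Y)$ finite of odd order & $\Omega_Y,\ \Omega_Y+\Omega_T$
\end{tabular}
\end{center}

To prove this we first compute $r$ for $\pi=\Z\times\pi_1(Y)$. If $\pi_1(Y)$
is infinite, $\pi$ has one end and $r=0$. If it is finite, $\Gamma$ is a
single loop with edge group $\pi_1(Y)$. So $r=1$ in the last row of the table
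and $r=0$ in the others.

If $b_1(Y)=0$, then $A^3(M)$ is spanned by $\Omega_T$ and $\Omega_Y$. The
class $\Omega_T$ is always fixed, being the product of a basis of $A^1(M)$.
The only possible non-trivial action is thus
$\Omega_Y\mapsto\Omega_Y+\Omega_T$. It moves $q_0$, so by (I) it occurs
exactly when $r=1$. The characteristics that it fixes are those with
$q(\Omega_T)=1$. This gives the last two rows.

If $b_1(Y)>0$, then $q_0$ is invariant by (I), and we must find the invariant
classes $c$. The group $SL(3,\Z)$ fixes no non-zero vector in $A^1(T^3)$ or
$A^2(T^3)$, so $c$ is a combination of $\Omega_T$ and $\Omega_Y$. Choose
$\phi:Y\to S^1$ with non-zero class in $A^1(Y)$. The diffeomorphism that
shifts the first coordinate of $T^3$ by $\phi$ fixes $\Omega_Y$ and moves
$\Omega_T$. So only $c=\Omega_Y$ is in question.

Suppose that there is an odd central element. A non-trivial free product has
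no centre, so by the Poincar\'e conjecture \cite{MT} $Y$ is prime. It is then
$S^1\times S^2$ or a Haken manifold. By Waldhausen's theorem \cite{Wa}, an
orientable Haken manifold whose group has a centre is Seifert fibred over an
orientable base. The fibre generates the centre unless $Y=T^3$. In all cases
the odd element is therefore an orbit of a circle action on $Y$. Its loop
derivation has $D\phi=1$ for some $\phi\in A^1(Y)$, so
$\int_Y\phi\,D\Omega_Y=\int_Y\Omega_YD\phi=1$. Rotating $Y$ by an angle equal
to the first coordinate of $T^3$ then takes $\Omega_Y$ to
$\Omega_Y+t_1D\Omega_Y\neq\Omega_Y$. This gives the first row.

Suppose that there is no odd central element, and let $f$ be a diffeomorphism.
Conjugate the translations of $T^3$ by $f$, restrict this action to $Y$, and
project to $Y$. We obtain a map $\Phi:T^3\times Y\to Y$ that is the identity
on $Y$. Its restriction $\kappa:T^3\to Y$ is homotopic to
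$\pr_Y\circ f|_{T^3}$. It has central image on $\pi_1$, so
$\kappa^*A^1(Y)=0$. For $z\in L^2(Y)$, restrict $\Phi$ to a coordinate
two-torus times $Y$ and expand
\be
\Phi^*z=z+t_1\phi_1+t_2\phi_2+n\,t_1t_2 .
\ee
From $z^2=0$ we get $nz=\phi_1\phi_2$ in $L^2(Y)$. Pull this back by $\kappa$
and integrate over the same two-torus. The left side gives $n^2$ and the right
side is even, so $n$ is even. Thus $\kappa^*A^2(Y)=0$. Since $b_1(Y)>0$, the
class $\Omega_Y$ is a product of classes of degrees one and two, and
$\kappa^*\Omega_Y=0$ as well. The cycle $f(T^3)$ therefore pairs evenly with
every K\"unneth summand of $A^3(M)$ except that of $\Omega_T$. Its dual class
$(f^{-1})^*\Omega_Y$ must then be $\Omega_Y$. This gives the second row and
proves (III).

The zero characteristic is thus the unique invariant one only in the first
row, which contains $T^3$ and every product of a circle and a surface. The
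last row consists of $S^3$ and the lens spaces of odd order \cite{MT}. There
the zero characteristic is not invariant, and since $Y$ is dual to $\Omega_T$,
both invariant theories have
\be
\int_Y\frac{H^+}{2\pi}\in\Z+\frac12 .
\ee
This corrects the conclusion drawn in \cite{G01} for simply connected $Y$. For
$Y=SU(2)$ the responsible diffeomorphism is $(t,U)\mapsto(t,\rho(t)U)$, with
$\rho:T^3\to SU(2)$ of degree one.

Statements (I) and (II) decide whether $\Sigma\times X$ has an invariant
characteristic in every case with $r\neq1$. For $r=1$ the standard
characteristics are never invariant, but we do not have a general criterion
for the existence of another invariant one. Such a criterion cannot depend on
$\pi$ and the parity of $X$ alone. We have just seen that $X=S^1\times S^3$
gives two invariant characteristics on $T^2\times X$. We now show that
$X=(S^1\times S^3)\#(S^2\times S^2)$, which is also spin with $\pi=\Z$, gives
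none.

To build this $X$, remove from $S^2\times S^2$ small balls around
$(\mbox{north pole},\xi_0)$ and $(\mbox{south pole},\xi_0)$. Glue the two
boundaries by the equatorial reflection of the first sphere. The rotations of
that sphere still act. A meridian closes up to a generator of $H_1(X)$, and it
sweeps out a torus that meets $(\mbox{equatorial point})\times S^2$ once. If
$u$ is dual to the latter sphere, then $Du$ is the generator $y$ of $A^1(X)$.
Rotating $X$ by the coordinate of $T^2$ with class $a$ takes $bu$ to $bu+s$,
where $s=\omega y$ spans $S$. An invariant $q$ would therefore have $q(s)=0$,
whereas (\ref{twist}) requires $q(s)=1$.

\appendix
\section{Appendix - Spherical three-cycles}

We will here compute $S$ and represent its elements by embedded spheres.

The Hurewicz map $\pi_3\to H_3$ is onto for every simply connected space. So
the spherical classes of $X$ form the image of
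$H_3(\tilde X)=H_3(X,\Z\pi)$ in $H_3(X,\Z)$, where $\tilde X$ is the universal
cover. Their Poincar\'e duals form the image of the augmentation map
\be
H^1(\pi,\Z\pi)\longrightarrow H^1(\pi,\Z)=H^1(X,\Z).\label{aug}
\ee
This identification is standard; see \cite{Hi}. For a finite graph of groups
with edge groups $\pi_j$ and vertex groups $\pi_v$ there is an exact sequence
\cite{Ch}, natural in the module $V$,
\be
\bigoplus_jH^0(\pi_j,V)\longrightarrow H^1(\pi,V)\longrightarrow
\bigoplus_vH^1(\pi_v,V).\label{MV}
\ee
For $V=\Z$, the first map takes $1\in H^0(\pi_j,\Z)$ to the class
$y_j\in H^1(\Gamma,\Z)\subset H^1(\pi,\Z)$ that counts crossings of the edge
$j$. For $V=\Z\pi$ the last term vanishes, because $\pi_v$ is finitely
generated with at most one end and $\Z\pi$ is free over it. The augmentation
maps $H^0(\pi_j,\Z\pi)$ onto $|\pi_j|\Z$. The image of (\ref{aug}) is thus
spanned by the classes $|\pi_j|y_j$, and
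\be
S=\mbox{span}\{\,\omega y_j\ :\ |\pi_j|\mbox{ odd}\,\}.
\ee
These $y_j$ span the kernel of the surjection
$H^1(\Gamma,\Z_2)\to H^1(\Gamma_{ev},\Z_2)$, and $H^1(\Gamma,\Z_2)$ injects
into $A^1(X)$. This proves (\ref{r}).

If $r>0$, some edge of odd order is non-separating, and $\pi$ is an HNN
extension over its group. Conversely, given an HNN extension over a finite
group of odd order, we apply (\ref{MV}) to its one-edge graph. It shows that
an odd multiple of a primitive class lies in the image of (\ref{aug}), so
$r>0$.

We turn to embeddings. Spheres lying over disjoint discs of $\Sigma$ are
disjoint, and can be joined by tubes. It is thus enough to write each
$\omega y_j$ with $|\pi_j|$ odd as a sum of classes dual to embedded spheres
in $D^2\times X$.

Choose an equivariant map from $\tilde X$ to the Bass--Serre tree of $\Gamma$.
We may take the induced map $X\to\Gamma$ to be transverse to the midpoint of
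the edge $j$. The preimage of this point is a closed oriented hypersurface dual
to $y_j$. Let $Y$ be one of its components. The image $P$ of $\pi_1(Y)$ in
$\pi$ fixes an edge of the tree lying over $j$, so it has odd order. We will
represent $|P|\,[Y]$ by an embedded sphere.

Choose finitely many disjoint circles in $Y$ that normally generate the kernel
of $\pi_1(Y)\to P$. By general position they bound disjoint embedded discs in
$D^2\times X$ whose interiors miss $Y$. A regular neighbourhood $N$ of $Y$ and
these discs is a six-manifold with boundary, and $\pi_1(N)=P$. In the
universal cover $\tilde N$, the preimage of $Y$ is a closed oriented
three-manifold $\tilde Y$, whose class is fixed by $P$. By the Hurewicz
theorem there is an immersed sphere $\gamma$ in $N$ whose lift represents
$[\tilde Y]$. It has homology class $|P|\,[Y]$. Its equivariant
self-intersection is
\be
\lambda(\gamma,\gamma)=\sum_{p\in P}
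\big([\tilde Y]\cdot p[\tilde Y]\big)\,p=0,
\ee
since the intersection pairing of three-cycles is antisymmetric.

We now use Wall's theorem \cite[Theorem 5.2]{Wall}. An immersed three-sphere
in an oriented six-manifold with fundamental group $P$ has a double point
invariant $\mu\in\Z P/\langle p+p^{-1}\rangle$. It satisfies
$\lambda=\mu-\bar\mu$, where $\bar p=p^{-1}$, and the sphere is regularly
homotopic to an embedding if $\mu=0$. As $P$ has no element of order two,
$\lambda=0$ forces every coefficient of $\mu$ to vanish except that of the
identity, which lies in $\Z_2$. That coefficient can be removed by adding a
local double point, which does not change the homotopy class. So $\gamma$ is
homotopic to an embedding. Summing over the components $Y$ gives $\omega y_j$
modulo two.

\section{Appendix - Two-parameter families of maps}

We will here derive (\ref{comm}). Let $F:S^2\times X\to X$ be a map whose
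restriction $k$ to $X$ has degree $\pm1$ and is an isomorphism on $\pi_1$. We
first show that the restriction of $F$ to $S^2$ is null-homotopic.

The group $\pi_2(X)=H_2(\tilde X)=H^2_c(\tilde X)$ is torsion-free. To see
this it suffices, by the Bockstein sequence, to lift every compactly supported
one-cocycle modulo a prime to an integral one. Since $\tilde X$ is simply
connected, the cocycle is the coboundary of a function on the vertices. Lift
that function using fixed integer representatives of the residues. The
coboundary of the lift has the same compact support.

The next step follows an argument of Gottlieb \cite{Go}. If $F|_{S^2}$ were
not null-homotopic, some $z\in H^2(\tilde X,{\bf Q})$ would take the value one
on it. The lift of $F$ to the universal cover would then satisfy
$\tilde F^*z=\tilde k^*z+\omega$. Let $n$ be the least integer with $z^n=0$.
Then
\be
0=\tilde F^*z^n=n\,\omega\,\tilde k^*z^{n-1}.
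\ee
A map of degree $\pm1$ that is an isomorphism on $\pi_1$ is surjective on the
homology of universal covers \cite[Lemma 2.2]{Wall}. Hence $\tilde k^*$ is
injective on rational cohomology, and $z^{n-1}=0$. This is a contradiction.

The same conclusion holds for a map $F:S^2\times N\to N$ with $N=T^2\times X$
and with restriction $k$ equal to the identity. Indeed $\pi_2(N)=\pi_2(X)$,
and we can restrict $F$ to $S^2\times X$ and project to $X$.

In either case write $F^*x=k^*x+\omega y'$ for a class $x$ of degree three.
The value of $y'$ on a loop $\ell$ is the value of $x$ on $F(S^2\times\ell)$.
Since $F|_{S^2}$ is null-homotopic, the map $S^2\times\ell\to N$ factors up to
homotopy through
\be
(S^2\times S^1)/(S^2\times\mbox{point})\simeq S^3\vee S^1 .
\ee
Its homology class is therefore spherical. We conclude that, in $A^3$,
\be
F^*x=k^*x\qquad\mbox{if $x$ is even on all three-spheres.}\label{key}
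\ee

Now let $\gamma$ be a loop in $G(N)$ based at the identity, with derivation
$D$. Consider the two maps $T^2\to G(N)$ given by
\be
(t,t')\mapsto\gamma(t)\circ\gamma(t'),\qquad\qquad
(t,t')\mapsto\gamma(t+t').
\ee
Each of them gives a map $T^2\times N\to N$. The coefficient of the volume
class of $T^2$ in the pull-back of $x$ is $D^2x$ for the first map and zero
for the second. This coefficient depends only on the class of the torus in
$H_2(G(N))$, and does so additively. The two maps agree on the one-skeleton,
so their classes differ by the class of a map $S^2\to G(N)$. By (\ref{key})
this difference contributes nothing when $x$ is even on all three-spheres.
Hence $D^2x=0$. Applying this to $D$, $D'$ and $D+D'$ gives $DD'x=D'Dx$, which
completes the proof of (\ref{comm}).

\end{document}
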